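\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfk}{\mathfrak{k}}

\begin{document}

\title[The geodesic symmetry and equivariant formality]{The geodesic symmetry and equivariant formality of isotropy actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goertsches' theorem that the isotropy action on a compact symmetric space is equivariantly formal: the geodesic symmetry anticommutes, as well as commutes, with every differential in the spectral sequence of the Borel fibration.
\end{abstract}
\maketitle

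\section{Introduction}

If a compact connected Lie group $K$ acts on a compact manifold without odd cohomology, then the spectral sequence of the Borel fibration is concentrated in even total degree, so it collapses and the action is equivariantly formal. This settles the case of the isotropy action of $K$ on $G/K$ when $G$ and $K$ have the same rank. For unequal ranks there is odd cohomology, and equivariant formality can fail. Goertsches \cite{Goertsches} discovered that it never fails for symmetric spaces of compact type. We give a new proof of his result, in the following form, which does not require $G$ to be semisimple.

\begin{thm*}
For every symmetric pair $(G,K)$ of compact connected Lie groups, the isotropy action of $K$ on $G/K$ is equivariantly formal.
\end{thm*}

The proof in \cite{Goertsches} uses root systems to count the components of the fixed set of a maximal torus of $K$. It then goes through the classification of symmetric spaces to compare the outcome with known Betti numbers. Goertsches and Noshari \cite{GN} extended the theorem to subgroups defined by arbitrary automorphisms, relying on the classification of Dynkin diagram automorphisms. A uniform proof of that extension is due to Carlson and Fok \cite{CF}. They deduce it from a regularity criterion for the image of a restriction map of representation rings, obtained by way of equivariant $K$-theory and rational homotopy theory; the criterion was recently sharpened in \cite{Fok}. Amann and Kollross \cite{AK} gave a short proof for symmetric spaces, which builds on their formality in the sense of Sullivan and still treats spaces such as $\SU(n)/\SO(n)$ individually.

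Our argument is that the parity proof from the equal rank case works for all symmetric spaces once the geodesic symmetry is taken into account. This map commutes with $K$ and acts on $H^q(G/K)$ by $(-1)^q$, see Section \ref{sec:symmetric}. It therefore acts on the spectral sequence by the sign of the total degree, and no differential can be nonzero, see Section \ref{sec:formality}. No classification, root system, fixed point set, Sullivan model or $K$-theory is involved, and we use none of the papers just mentioned.

Both ingredients are old. The sign is the one by which \'E.~Cartan \cite{Cartan} showed that invariant forms on a symmetric space are closed. Killing differentials by means of a fibrewise map with different eigenvalues on source and target is familiar from abelian schemes, where it is known as Lieberman's trick; compare \cite{Deligne}. What is new, to our knowledge, is the observation that together they prove the theorem.

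\section{Symmetric spaces}\label{sec:symmetric}

All cohomology has real coefficients. Let $G$ be a compact connected Lie group with an involutive automorphism $\sigma$, and let $K$ be an open subgroup of the fixed group $G^\sigma$; this is what we mean by a symmetric pair $(G,K)$. Write $M=G/K$ and $o=eK$, and let $L_g:M\to M$ be left translation by $g\in G$. The isotropy action is the action of $K$ by the maps $L_k$. Since $\sigma$ fixes $K$ pointwise,
\[
s:M\to M,\qquad s(gK)=\sigma(g)K,
\]
is a well-defined smooth map, the \emph{geodesic symmetry} at $o$. The following lemma is classical, and we include its proof for completeness.

\begin{lem}\label{lem:sign}
The map $s$ is $K$-equivariant, and $s^*=(-1)^q\id$ on $H^q(M)$ for all $q$.
\end{lem}

\begin{proof}
By definition,
\begin{equation}\label{eq:twist}
s\circ L_g=L_{\sigma(g)}\circ s\qquad\text{for all }g\in G.
\end{equation}
Taking $g\in K$ gives the first claim. Moreover, $s$ fixes $o$, and its differential on $T_oM=\mfg/\mfk$ is $-\id$, because $X+d\sigma(X)\in\mfk$ for every $X\in\mfg$.

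Represent a class in $H^q(M)$ by a closed form $\eta$, and let $\omega=\int_G L_g^*\eta\,dg$ be its average with respect to normalized Haar measure. Then $\omega$ is closed and $G$-invariant. As $G$ is connected, each $L_g$ is homotopic to the identity, so $\omega$ has the same periods as $\eta$ and represents the same class. By \eqref{eq:twist}, the form $s^*\omega$ is $G$-invariant too. The invariant forms $s^*\omega$ and $(-1)^q\omega$ agree at $o$, hence everywhere.
\end{proof}

\section{Equivariant formality}\label{sec:formality}

Let a compact connected Lie group $K$ act on a compact connected manifold $M$, and consider the Borel fibration
\[
M\overset{i}{\longrightarrow} EK\times_K M\longrightarrow BK.
\]
The action is \emph{equivariantly formal} if $H^*_K(M)=H^*(EK\times_KM)$ is free as a module over $H^*(BK)$. We need three standard facts.

\begin{enumerate}
\item[(a)] The space $BK$ is simply connected, and $H^p(BK)=0$ for odd $p$ \cite{Borel}.
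\item[(b)] The Serre spectral sequence of the fibration has
\[
E_2^{p,q}=H^p(BK)\otimes H^q(M),\qquad d_r:E_r^{p,q}\to E_r^{p+r,\,q-r+1}.
\]
It is natural with respect to maps of fibrations, and the image of the map $i^*:H^q_K(M)\to H^q(M)$ is the subspace $E_\infty^{0,q}$ of $E_2^{0,q}=H^q(M)$ \cite[Chapter 5]{McCleary}.
\item[(c)] If $i^*$ is surjective, then $H^*_K(M)$ is free over $H^*(BK)$. This is the Leray--Hirsch theorem \cite[Theorem 4D.1]{Hatcher}.
\end{enumerate}

\begin{prop}\label{prop:parity}
Suppose that some continuous $K$-equivariant map $s:M\to M$ satisfies $s^*=(-1)^q\id$ on $H^q(M)$ for all $q$. Then the $K$-action on $M$ is equivariantly formal.
\end{prop}

\begin{proof}
By equivariance, $[e,x]\mapsto[e,s(x)]$ is a well-defined self-map of $EK\times_KM$. It covers the identity of $BK$ and restricts to $s$ on the fibre. By (b) it induces an endomorphism $\varphi$ of the spectral sequence, which on $E_2^{p,q}$ equals $\id\otimes s^*=(-1)^q\id$. By (a), $E_2^{p,q}$ vanishes unless $p$ is even. Thus $\varphi$ is multiplication by $(-1)^{p+q}$ on every $E_2^{p,q}$, and hence on every subquotient $E_r^{p,q}$, $r\geq 2$. Since $d_r$ raises the total degree by one, we obtain for $x\in E_r^{p,q}$
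\[
(-1)^{p+q}\,d_rx=d_r(\varphi x)=\varphi(d_rx)=(-1)^{p+q+1}\,d_rx.
\]
So $d_r=0$ for all $r\geq 2$. Then $i^*$ is surjective by (b), and (c) applies.
\end{proof}

For $s=\id$ the hypothesis says that $M$ has no odd cohomology, so the proposition contains the criterion recalled in the introduction.

\section{Isotropy actions on compact symmetric spaces}

\begin{thm}\label{thm:main}
For every symmetric pair $(G,K)$ of compact connected Lie groups, in particular for every such pair of compact type, the isotropy action of $K$ on $G/K$ is equivariantly formal.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sign}, the geodesic symmetry satisfies the hypothesis of Proposition \ref{prop:parity}.
\end{proof}

\begin{rem}
The same proof works if $K$ is disconnected, with identity component $K_0$, say. Simple connectivity of $BK$ served only to make the coefficient system in (b) trivial. It remains trivial, because $\pi_1(BK)=K/K_0$ acts on $H^*(G/K)$ through translations by elements of the connected group $G$. Also, $H^*(BK)=H^*(BK_0)^{K/K_0}$ is still concentrated in even degrees.
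\end{rem}

\begin{rem}
The argument depends on the differential of $s$ at $o$ being $-\id$. It does not reprove the results of \cite{GN,CF} on automorphisms that are not involutions.
\end{rem}

\end{document}
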